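\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\hilb{\mathcal H}
\def\bbC{\mathbb C}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\cZ{\mathcal Z}

\begin{document}

\title[Partial isometries without self-adjointness]
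{Semigroups of Partial Isometries without Self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial isometry, maximal semigroup, weighted composition, von Neumann algebra, endomorphism}
\subjclass[2020]{47D03, 47A65, 47B33, 46L10, 20M20}

\begin{abstract}
Popov and Radjavi represented self-adjoint semigroups of partial isometries by generalized weighted composition operators. We remove the hypothesis of self-adjointness by determining all maximal semigroups of partial isometries on a separable Hilbert space. Apart from a self-adjoint direct summand of finite multiplicity, the initial and the final projections of such a semigroup generate von Neumann algebras which are each other's commutants, and these algebras determine the semigroup. The irreducible maximal semigroups form four families. The first consists of the semigroups of Popov and Radjavi with finite-dimensional fibre. The last is parametrized by the properly infinite von Neumann algebras, and each of its members is the unique maximal extension of an irreducible semigroup with two generators.
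\end{abstract}

\maketitle

\section{Introduction}

The structure of a self-adjoint semigroup of partial isometries was found by Popov and Radjavi~\cite{PR13}. Given a standard probability space $(\Omega,\mu)$ and a Hilbert space $\cK$, let $\cW(\Omega,\cK)$ be the self-adjoint semigroup of all operators on $L^2(\Omega,\cK)$ of the form
$$
(Tf)(t)=\chi_Y(t)\,\rho(t)\,T_{\psi(t)}f(\psi(t)).
$$
Here $\psi:Y\to X$ is a Borel bijection between Borel subsets of $\Omega$ which preserves null sets in both directions, $(T_s)$ is a measurable field of unitaries on $\cK$, and $\rho$ is the positive weight that makes $T$ isometric on $L^2(X,\cK)$. By \cite[Theorem~3.1]{PR13}, every irreducible self-adjoint semigroup of partial isometries is unitarily equivalent to a subsemigroup of some $\cW(\Omega,\cK)$, in such a way that its projections generate $L^\infty(\Omega)$. Our purpose is to obtain the corresponding theorem for all semigroups of partial isometries.

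Earlier work in this direction gives conditions under which a semigroup is contained in a self-adjoint semigroup of partial isometries. This is so for irreducible semigroups containing a non-zero compact operator~\cite{PR13}. Bernik, Marcoux, Popov and Radjavi~\cite{BMPR16} proved it for irreducible semigroups with a minimal non-zero element among their initial and final projections, and for semigroups whose final projections generate an abelian algebra of uniform finite multiplicity. They also showed that it fails in general, even for irreducible semigroups. Concerning maximal semigroups, they proved that one whose initial and final projections all commute is self-adjoint, and noted that the isometries on $\ell^2$ together with zero form one which is not.

We make no assumption of this kind. Every semigroup of partial isometries lies in a maximal one, and we find all the maximal ones: Theorem~\ref{irreducible} lists those that are irreducible, and Theorem~\ref{general} treats the general case. The algebra $L^\infty(\Omega)$ has to be replaced by a von Neumann algebra $\cM$, and the map $\psi$ by an endomorphism of~$\cM$. A simple example is the semigroup of all $V\otimes W^*$ on $\ell^2\otimes\ell^2$, where $V$ and $W$ are isometries. Its final projections generate $\cM=\cB(\ell^2)\otimes I$, its initial projections generate $\cM'$, and each of its members implements an endomorphism of~$\cM$. It is easy to attach such an algebra to any semigroup. The work lies in deciding which algebras give maximal semigroups, and which give irreducible ones. Algebras of types II and III do occur. In fact, while a single generator is always a direct sum of a unitary, shifts, backward shifts and truncated shifts~\cite{HW69}, two generators already produce every properly infinite algebra (Theorem~\ref{two}).

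All Hilbert spaces below are complex and separable, and may be finite-dimensional. A semigroup is \emph{irreducible} if it has no closed invariant subspace other than the trivial ones. A \emph{maximal semigroup} is a semigroup of partial isometries not properly contained in another. We write $\cP_\cS$ and $\cQ_\cS$ for the unital von Neumann algebras generated by $\{T^*T:T\in\cS\}$ and $\{TT^*:T\in\cS\}$, respectively. The direct sum of semigroups consists of all direct sums of their members.

A \emph{homomorphism} of von Neumann algebras is a normal $*$-homomorphism, not necessarily unital. We refer to \cite{Dixmier} and \cite{Takesaki} for the theory of types, and use two standard facts repeatedly.
\begin{enumerate}
\item[(F1)] There is no non-zero homomorphism from a properly infinite algebra into a finite one. An algebra that embeds in an algebra of type ${\rm I}_k$, $k<\infty$, is a direct sum of algebras of types ${\rm I}_a$ with $a\le k$.
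\item[(F2)] If $\cM'$ is properly infinite, then every faithful normal representation of $\cM$ with properly infinite commutant is unitarily equivalent to the identity representation \cite[Section~V.3]{Takesaki}. Consequently, every normal representation of $\cM$ is equivalent to a subrepresentation of the identity representation.
\end{enumerate}

\section{Enlarging semigroups to maximal ones}

In this section we embed an arbitrary semigroup of partial isometries in a semigroup defined by a von Neumann algebra. We then show that a maximal semigroup splits into a self-adjoint part and a part on which $\cP_\cS=\cQ_\cS'$.

Our starting point is \cite[Lemma~2]{HW69}: a product $ST$ of partial isometries is a partial isometry exactly when $S^*S$ commutes with $TT^*$.

\begin{definition}
For a von Neumann algebra $\cM$ on $\hilb$, let $\Sigma(\cM)$ be the set of partial isometries $T$ such that
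$$
T\cM T^*\subseteq\cM\quad\text{and}\quad T^*\cM'T\subseteq\cM'.
$$
An endomorphism $\alpha$ of $\cM$ is \term{spatial} if the representation $x\mapsto\alpha(x)|_{\alpha(I)\hilb}$ is unitarily equivalent to a subrepresentation of the identity representation.
\end{definition}

By (F2), all endomorphisms are spatial when $\cM'$ is properly infinite. For a single partial isometry, computations like those in the next lemma were made by Lebedev and Odzijewicz \cite[Propositions 2.2 and~3.5]{LO04}.

\begin{lemma}\label{basic}
Let $\cM$ be a von Neumann algebra.
\begin{enumerate}
\item A partial isometry $T$ lies in $\Sigma(\cM)$ if and only if $T^*T\in\cM'$ and $T\cM T^*\subseteq\cM$. In this case $\alpha_T(x)=TxT^*$ and $\beta_T(y)=T^*yT$ are endomorphisms of $\cM$ and $\cM'$, and $Tx=\alpha_T(x)T$, $yT=T\beta_T(y)$.
\item $\Sigma(\cM)$ is a semigroup and $\Sigma(\cM)^*=\Sigma(\cM')$. It contains the central projections of $\cM$, the isometries of $\cM$ and the co-isometries of $\cM'$. It is irreducible if and only if $w\Sigma(\cM)z\ne\{0\}$ for all non-zero central projections $z,w$.
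\item The maps $\alpha_T$ are exactly the spatial endomorphisms. If $\alpha_T=\alpha_U$, then $T=UD$ with $D\in\cM'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Necessity is clear. If $T^*T\in\cM'$, then $Tx=TxT^*T=\alpha_T(x)T$ for $x\in\cM$. Hence $\alpha_T$ is multiplicative and $xT^*=T^*\alpha_T(x)$. If also $\alpha_T(\cM)\subseteq\cM$, then for $y\in\cM'$
$$
T^*yTx=T^*y\alpha_T(x)T=T^*\alpha_T(x)yT=xT^*yT.
$$
Thus $T\in\Sigma(\cM)$. The statements about $\beta_T$ follow by symmetry.

(2) If $S,T\in\Sigma(\cM)$, then $S^*S\in\cM'$ commutes with $TT^*\in\cM$. So $ST$ is a partial isometry, and it clearly lies in $\Sigma(\cM)$. The identity and the inclusions follow from the definition. An invariant subspace is invariant under the unitary groups of $\cM$ and $\cM'$, so its projection $z$ is central, and $(I-z)\Sigma(\cM)z=\{0\}$. Conversely, if $\Sigma(\cM)$ is irreducible and $B\ne0$, then $\Sigma(\cM)B\hilb$ spans a dense subspace. Therefore
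\begin{equation}\label{transitive}
A\Sigma(\cM)B\ne\{0\}\quad\text{for all non-zero operators }A,B.
\end{equation}

(3) The isometry $T^*|_{\alpha_T(I)\hilb}$ intertwines $\alpha_T$ with the identity representation. Conversely, let $V:\alpha(I)\hilb\to\hilb$ be an isometry with $V\alpha(x)=xV$, and extend it by zero. Then $VV^*\in\cM'$ and $V^*xV=\alpha(x)$, so we may take $T=V^*$. Finally, if $\alpha_T=\alpha_U$, put $D=U^*T$. Then $Dx=U^*\alpha_T(x)T=xD$ and $UD=\alpha_T(I)T=T$.
\end{proof}

Part (3) is the general form of the factorization in \cite[Theorem~3.1]{PR13}: the operator $U$ stands for the weighted composition, and $D$ for the decomposable factor. The next proposition rests on two observations from~\cite{BMPR16}, namely the commutation of $\cP_\cS$ with $\cQ_\cS$, and Lemma~2.1 there.

\begin{proposition}\label{embed}
If $\cS$ is a semigroup of partial isometries, then $\cS\subseteq\Sigma(\cQ_\cS)$ and $\cS\subseteq\Sigma(\cP_\cS')$. If $\cS\subseteq\Sigma(\cN)$, then $\cQ_\cS\subseteq\cN\subseteq\cP_\cS'$. In particular, if $\cP_\cS=\cQ_\cS'$, then $\Sigma(\cQ_\cS)$ is maximal and is the only maximal semigroup containing~$\cS$.
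\end{proposition}
\begin{proof}
Let $T\in\cS$. By the lemma of Halmos and Wallen, $T^*T\in\cQ_\cS'$, so $x\mapsto TxT^*$ is a homomorphism on $\cQ_\cS$. It sends $I$ to $TT^*$ and $RR^*$ to $(TR)(TR)^*$ for $R\in\cS$. Hence it maps $\cQ_\cS$ into itself, and $T\in\Sigma(\cQ_\cS)$. The same argument for $\cS^*$ gives $\cS\subseteq\Sigma(\cP_\cS')$. The second assertion follows from the definition. If $\cP_\cS=\cQ_\cS'$, the two assertions together show that every semigroup of partial isometries containing $\cS$ lies in $\Sigma(\cQ_\cS)$.
\end{proof}

The following lemma is of a familiar kind. Its proof is Herstein's argument for Lie ideals~\cite{Herstein}.

\begin{lemma}\label{normal}
Let $\cB\subseteq\cM$ be von Neumann algebras. Suppose that $\cB$ contains the centre $\cZ$ of $\cM$ and that $u\cB u^*\subseteq\cB$ for all unitaries $u\in\cM$. Let $I-z$ be the largest projection $e\in\cZ$ with $\cB e=\cM e$. Then
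$$
\cB=\cM(I-z)\oplus\cZ z,
$$
and $\cM z$ has no non-zero abelian summand. This applies to $\cB=\cQ_{\Sigma(\cM)}$, in which case $\cM z$ is also finite.
\end{lemma}
\begin{proof}
Differentiating $e^{ith}be^{-ith}$ for $h=h^*\in\cM$, we get $[x,b]\in\cB$ for $x\in\cM$, $b\in\cB$. For $a,b\in\cB$ and $x,y\in\cM$, it follows that $c=[a,b]x=[a,bx]-b[a,x]$ lies in $\cB$, and so does $yc=[y,c]+[a,b]xy$. Thus $\cB$ contains the weakly closed ideal of $\cM$ generated by the commutators of $\cB$. Hence $\cB z$ is abelian. If $b\in\cB z$ is a projection and $x\in\cM$, then $[b,x]\in\cB z$, so $[b,x]=[b,[b,[b,x]]]=0$. Therefore $\cB z=\cZ z$. Abelian summands of $\cM$ are contained in $\cZ\subseteq\cB$, so they lie under $I-z$.

By Lemma~\ref{basic}(2), $\cQ_{\Sigma(\cM)}$ satisfies the hypotheses. In this case every isometry of $\cM z$ has central final projection and so is unitary. Thus $\cM z$ is finite.
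\end{proof}

\begin{theorem}\label{split}
Let $\cS$ be a maximal semigroup. There are a decomposition $\hilb=\hilb_0\oplus\hilb_0^\perp$, a von Neumann algebra $\cM$ on $\hilb_0$ and an abelian von Neumann algebra $\cA$ on $\hilb_0^\perp$ such that
$$
\cS=\Sigma(\cM)\oplus\Sigma(\cA),\qquad\cQ_\cS=\cM\oplus\cA,\qquad\cP_\cS=\cM'\oplus\cA.
$$
Moreover, $\Sigma(\cA)$ is self-adjoint, and $\cA'$ is finite and has no non-zero abelian summand.
\end{theorem}
\begin{proof}
Write $\cP=\cP_\cS$ and $\cQ=\cQ_\cS$. By maximality, $\cS=\Sigma(\cQ)=\Sigma(\cP')$. Lemma~\ref{normal} gives $\cQ=\cP'(I-z)\oplus\cZ z$, where $\cZ$ is the centre of $\cP'$ and $\cP'z$ is finite without abelian summands. In particular, $\cZ$ is also the centre of $\cQ$. For a projection $e\in\cZ$, the conditions $\cQ e=\cP'e$ and $\cP e=\cQ'e$ are equivalent. So the lemma, applied to $\cS^*=\Sigma(\cQ')$, gives $\cP=\cQ'(I-z)\oplus\cZ z$ with the same~$z$. Put $\hilb_0=(I-z)\hilb$, $\cM=\cQ(I-z)$ and $\cA=\cZ z$. The formulas for $\cQ$ and $\cP$ hold, and $\cP'z=\cQ'z=\cA'$.

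We claim that $z$ commutes with $\cS$. Since $z,I-z\in\cS$, and by symmetry with $\cS^*$, it is enough to show that every $T\in\cS$ with $T=(I-z)Tz$ is zero. Let $p=T^*T\in\cA$, and let $r$ be a projection in $\cA'$. Then $Tr$ is a partial isometry with initial projection $pr\in\cQ'$, and
$$
(Tr)\cQ(Tr)^*\subseteq T\cP'T^*\subseteq\cP'(I-z)\subseteq\cQ.
$$
Thus $Tr\in\Sigma(\cQ)=\cS$, and so $pr\in\cP z=\cA$. As $r$ was arbitrary, $\cA'p$ is abelian. Hence $p=0$, as claimed.

It follows that $\cS$ equals both $\Sigma(\cM)\oplus\Sigma(\cA)$ and $\Sigma(\cM)\oplus\Sigma(\cA')$. In particular, $\Sigma(\cA)=\Sigma(\cA)^*$.
\end{proof}

Next we determine how $\Sigma(\cM)$ connects the summands of type~I.

\begin{notation}
A non-zero central projection $z$ of $\cM$ is \term{homogeneous of type $(a,b)$}, where $1\le a,b\le\infty$, if $\cM z$ has type ${\rm I}_a$, $\cM'z$ has type ${\rm I}_b$, and their centre is either atomic or diffuse (atomless). We call $z$ atomic or diffuse accordingly. With $\bbC^\infty=\ell^2$, we can then write
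$$
z\hilb=\bbC^a\otimes L^2(\Omega_z)\otimes\bbC^b,\qquad\cM z=\cB(\bbC^a)\,\bar\otimes\,L^\infty(\Omega_z)\otimes I.
$$
The identity of an algebra of type I is a sum of homogeneous projections. If $z$ and $w$ have types $(a,b)$ and $(a',b')$, we write $z\preceq w$ when $a\le a'$, $b\ge b'$, and one of the following holds: both are atomic; both are diffuse; $z$ is atomic and $b=\infty$. This relation is reflexive and transitive.
\end{notation}

\begin{lemma}\label{links}
Let $w$ be homogeneous of type $(a',b')$ with $a'<\infty$.
\begin{enumerate}
\item If $z$ is homogeneous of type $(a,b)$, then $w\Sigma(\cM)z\ne\{0\}$ if and only if $z\preceq w$. If $z\preceq w$ and $a<a'$, then some member of $w\Sigma(\cM)z$ has non-central final projection.
\item If $T\in\Sigma(\cM)$ and $wT\ne0$, then $wTz\ne0$ for some homogeneous $z$. If $wTT^*$ is not central, $z$ can be chosen of type $(a,b)$ with $a<a'$.
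\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $0\ne T=wTz\in\Sigma(\cM)$. The homomorphisms $\alpha_T:\cM z\to\cM w$ and $\beta_T:\cM'w\to\cM'z$ are non-zero, so $a\le a'$ and $b'\le b$ by (F1). If $w$ is atomic, then $\cM z$ has a non-zero homomorphism into $M_{a'}(\bbC)$. So it has a finite-dimensional summand, and $z$ is atomic. If $z$ is atomic and $b<\infty$, then $Tz_0\ne0$ for some central projection $z_0$ of finite rank. So $\cM w$ contains a non-zero projection of finite rank, and $w$ is atomic. Hence $z\preceq w$.

Conversely, let $z\preceq w$. Replace each of $z,w$ that is atomic by one of its atoms. There is a co-isometry
$$
R:L^2(\Omega_z)\otimes\bbC^b\to L^2(\Omega_w)\otimes\bbC^{b'}
$$
such that $R^*R$ commutes with $L^\infty(\Omega_z)$ and $RL^\infty(\Omega_z)R^*\subseteq L^\infty(\Omega_w)$. Indeed, if $z$ is an atom, any co-isometry will do, and the dimensions allow one. If both projections are diffuse, take the tensor product of a unitary carrying $L^\infty(\Omega_z)$ onto $L^\infty(\Omega_w)$ and a co-isometry $\bbC^b\to\bbC^{b'}$. For an isometry $V:\bbC^a\to\bbC^{a'}$, the operator $V\otimes R$ lies in $w\Sigma(\cM)z$. Its final projection $VV^*\otimes I$ is non-central if $a<a'$.

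(2) Multiplying $wT$ on the left by a central projection, we may assume that $T=wT\ne0$ and that $q=TT^*$ has constant rank $k$ on its central support. If the original projection was not central, we can arrange that $k<a'$. Write $\ker\alpha_T=\cM(I-c)$. Then $\cM c$ embeds in $q\cM q$, which has type ${\rm I}_k$. By (F1), there is a homogeneous $z\le c$ of type $(a,b)$ with $a\le k$. Since $\alpha_T(z)\ne0$, we have $Tz\ne0$.
\end{proof}

For an abelian algebra of uniform multiplicity, the semigroup can be written down explicitly. Let $Y\subseteq\Omega$ be a Borel set, and let $\psi:Y\to\Omega$ be a Borel map, not necessarily injective, under which null sets have null preimages. Disintegrate $\mu|_Y=\int\mu_s\,d\mu(s)$, where $\mu_s$ is a finite, possibly zero, measure carried by $\psi^{-1}(s)$. Let
$$
U_\psi:\int_\Omega^\oplus L^2(\mu_s,\cK)\,d\mu(s)\to L^2(Y,\cK)
$$
be the unitary whose inverse sends a function to its restrictions to the fibres of~$\psi$.

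\begin{proposition}\label{abelian}
Let $\cA=L^\infty(\Omega)$ act on $L^2(\Omega,\cK)$. Then $\Sigma(\cA)$ consists exactly of the operators
\begin{equation}\label{form}
T=U_\psi\cdot\int_\Omega^\oplus T_s\,d\mu(s),
\end{equation}
where $\psi$ is as above and $T_s:\cK\to L^2(\mu_s,\cK)$ is a measurable field of co-isometries. If $\dim\cK<\infty$, then $\Sigma(\cA)=\Sigma(\cA')=\cW(\Omega,\cK)$.
\end{proposition}
\begin{proof}
Let $T\in\Sigma(\cA)$ and $TT^*=\chi_Y$. Homomorphisms of standard measure algebras are induced by point maps \cite[Theorem~15.9]{Kechris}, so $\alpha_T(g)=\chi_Y\cdot(g\circ\psi)$ for some $\psi$ as above. Then $U_\psi^*T$ is a co-isometry which intertwines the multiplications by each $g\in L^\infty(\Omega)$. It is therefore decomposable, and its fibres are co-isometries. Conversely, an operator of the form \eqref{form} is a partial isometry with $T^*T\in\cA'$ and $TgT^*=\chi_Y\cdot(g\circ\psi)$.

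If $\dim\cK<\infty$, the existence of $T_s$ forces $\dim L^2(\mu_s)\le1$. So almost every non-zero $\mu_s$ is a point mass, and the corresponding $T_s$ is unitary. Thus $\psi$ is injective off a null set, and $\Sigma(\cA)=\cW(\Omega,\cK)$. Taking adjoints gives the remaining equality.
\end{proof}

The last assertion, combined with Proposition~\ref{embed}, is the theorem of \cite{BMPR16} on uniform finite multiplicity.

\begin{lemma}\label{Wmax}
Let $\Omega$ be atomic or diffuse, and let $\cA=L^\infty(\Omega)$ act on $L^2(\Omega,\bbC^n)$, where $n<\infty$. Then $\cW=\cW(\Omega,\bbC^n)$ is irreducible and maximal. If $\cW\subseteq\Sigma(\cN)$, then $\cN=\cA$ or $\cN=\cA'$.
\end{lemma}
\begin{proof}
The semigroup $\cW=\Sigma(\cA)$ is irreducible by Lemmas~\ref{basic}(2) and~\ref{links}(1). Suppose that $\cW\subseteq\Sigma(\cN)$. Then $\cA\subseteq\cN\subseteq\cA'$, so we may assume $n\ge2$. As $\cW$ contains the unitaries of $\cA'$, Lemma~\ref{normal} gives $\cN=\cA'(I-z)\oplus\cA z$. A non-zero member of $z\cW(I-z)$ would induce a non-zero homomorphism from an algebra of type ${\rm I}_n$ to an abelian one. Hence $z=0$ or $z=I$. In both cases $\Sigma(\cN)=\cW$, so $\cW$ is maximal by Proposition~\ref{embed}.
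\end{proof}

\section{The structure of irreducible semigroups}

We now list the irreducible maximal semigroups. One entry of the list involves the following property.

\begin{definition}
An algebra $\cM$ of type ${\rm II}_1$ is \term{compressible} if, for every non-zero central projection $z$ and every non-zero projection $q\in\cM$, there is a non-zero homomorphism $\cM z\to q\cM q$.
\end{definition}

By iteration, a ${\rm II}_1$ factor is compressible as soon as it embeds in one proper corner of itself. So the hyperfinite factor is compressible. Factors which are not were found by Ioana~\cite{Ioana}; see also \cite[Theorem~C]{PV22}.

\begin{theorem}\label{irreducible}
Every irreducible semigroup of partial isometries is unitarily equivalent to a subsemigroup of one of the following:
\begin{enumerate}
\item $\cW(\Omega,\bbC^n)$, where $n<\infty$ and $\Omega$ is atomic or diffuse;
\item $\Sigma(\cM)$ or $\Sigma(\cM)^*$, where $\cM=L^\infty(\Omega)$ acts on $L^2(\Omega,\ell^2)$ and $\Omega$ is atomic or diffuse;
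\item $\Sigma(\cM)$ or $\Sigma(\cM)^*$, where $\cM$ is a compressible algebra of type ${\rm II}_1$ and $\cM'$ is properly infinite;
\item $\Sigma(\cM)$, where $\cM$ and $\cM'$ are properly infinite.
\end{enumerate}
Every semigroup in this list is irreducible and maximal. In cases {\rm(2)--(4)} we have $\cQ_{\Sigma(\cM)}=\cM$ and $\cP_{\Sigma(\cM)}=\cM'$, and the isomorphism class of $\cM$ is a complete unitary invariant of $\Sigma(\cM)$.
\end{theorem}

Thus the four families are disjoint, and only the first consists of self-adjoint semigroups. The main step of the proof does not need maximality.

\begin{proposition}\label{trichotomy}
Let $\cS$ be an irreducible semigroup of partial isometries and $\cM=\cQ_\cS$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\cM$ is abelian, has uniform multiplicity, and is atomic or diffuse;
\item[(b)] $\cM$ is compressible of type ${\rm II}_1$ and $\cM'$ is properly infinite;
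\item[(c)] $\cM$ is properly infinite.
\end{enumerate}
\end{proposition}
\begin{proof}
The semigroup $\Sigma=\Sigma(\cM)$ contains $\cS$, so it is irreducible and $\cQ_\Sigma=\cM$. By \eqref{transitive}, there is a non-zero homomorphism from any non-zero summand of $\cM$ to any other, and likewise for $\cM'$. By (F1), each of $\cM$ and $\cM'$ is finite or properly infinite. We may assume that $\cM$ is finite.

Suppose first that there is a homogeneous projection $w$. For each non-zero central projection $e$ we have $w\Sigma e\ne\{0\}$, so $e$ dominates a homogeneous projection by Lemma~\ref{links}(2). Hence $\cM$ has type~I. By Lemma~\ref{links}(1), any two homogeneous projections $z,z'$ satisfy $z\preceq z'\preceq z$. Therefore $I$ is homogeneous. By Lemma~\ref{links}(2), all final projections of $\Sigma$ are then central. As they generate $\cM$, we obtain~(a).

Otherwise $\cM$ has type ${\rm II}_1$. Let $\tau$ be its centre-valued trace. If $\alpha$ is an endomorphism of $\cM$, then $\tau\alpha$ is bounded and tracial, so $\tau\alpha=\tau\alpha\tau$ by the Dixmier approximation theorem. Hence
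\begin{equation}\label{trace}
\norm{\tau(\alpha(x))}\le\norm{\tau(\alpha(I))}\,\norm{\tau(x)}\qquad(x\ge0).
\end{equation}
Some $R\in\Sigma$ has non-central final projection, so that $\tau(RR^*)$ is not a projection. Multiplying $R$ on the left by a spectral projection of $\tau(RR^*)$, we may assume that
$$
0<\theta:=\norm{\tau(RR^*)}<1.
$$

{\it Claim 1}. The algebra $\cM'$ is properly infinite.

If not, it is finite, with centre-valued trace $\tau'$. For $\xi\in\hilb$, let $e_\xi\in\cM$ and $e'_\xi\in\cM'$ be the smallest projections in these algebras that fix $\xi$. By the coupling theorem \cite[Section~V.3]{Takesaki}, there is an injective positive self-adjoint operator $c$, affiliated with the centre, such that $\tau(e_\xi)=c\,\tau'(e'_\xi)$ for all~$\xi$.

Let $z,w$ be central projections with $c\le\lambda$ on $z\hilb$ and $c\ge\lambda'>0$ on $w\hilb$. Suppose that $0\ne T=wTz\in\Sigma$. Take $\xi\ne0$ in the initial space of $T$, and put $\eta=T\xi$. Since $\alpha_T(e_\xi)\eta=\eta$ and $\beta_T(e'_\eta)\xi=\xi$, we have $e_\eta\le\alpha_T(e_\xi)$ and $e'_\xi\le\beta_T(e'_\eta)$. Using \eqref{trace} in $\cM'$ and then in $\cM$, we get
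\begin{align*}
0<\norm{\tau(e_\xi)}&\le\lambda\norm{\tau'(e'_\xi)}\le\lambda\norm{\tau'(e'_\eta)}\\
&\le\frac{\lambda}{\lambda'}\norm{\tau(e_\eta)}
\le\frac{\lambda}{\lambda'}\norm{\tau(TT^*)}\,\norm{\tau(e_\xi)}.
\end{align*}
Thus $\lambda'\le\lambda\norm{\tau(TT^*)}\le\lambda$. Such a $T$ exists whenever $z,w\ne0$, so $c$ must be a scalar. Now take $z=w=I$, $\lambda=\lambda'=c$ and $T=R$. This gives $1\le\theta$, a contradiction.

{\it Claim 2}. The algebra $\cM$ is compressible.

Let $z\ne0$ be a central projection and $q\ne0$ a projection in $\cM$. Choose a non-zero central projection $w$ and $k\ge1$ with $\tau(q)\ge\theta^kw$. By \eqref{transitive}, there are $X_0,\dots,X_k\in\Sigma$ such that
$$
T=wX_0RX_1R\cdots RX_kz\ne0,
$$
with $k$ factors $R$. By \eqref{trace}, the function $S\mapsto\norm{\tau(SS^*)}$ is submultiplicative on $\Sigma$. Hence $\tau(TT^*)\le\theta^kw\le\tau(q)$, and there is $v\in\cM$ with $v^*v=TT^*$ and $vv^*\le q$. The map $x\mapsto v\alpha_T(x)v^*$ is a non-zero homomorphism $\cM z\to q\cM q$.
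\end{proof}

\begin{proof}[Proof of Theorem~\ref{irreducible}]
By Zorn's lemma, for the first assertion we need only consider an irreducible maximal semigroup $\cS$. Just one of the two summands in Theorem~\ref{split} is present. If it is $\Sigma(\cA)$, then Propositions~\ref{trichotomy} and~\ref{abelian} give~(1). Otherwise $\cS=\Sigma(\cM)$ with $\cQ_\cS=\cM$ and $\cQ_{\cS^*}=\cM'$, and Proposition~\ref{trichotomy} applies to both algebras. If both are properly infinite, we have~(4). If not, we may assume, passing to $\cS^*$, that $\cM$ satisfies (a) or~(b). Case (b) gives~(3). Case (a) gives (1) or (2), according as the multiplicity is finite or infinite.

The semigroups in (1) are irreducible and maximal by Lemma~\ref{Wmax}. Those in (2) are irreducible by Lemmas~\ref{basic}(2) and~\ref{links}(1). In cases (3) and (4), let $z,w$ be non-zero central projections. There is a non-zero homomorphism $\cM z\to\cM w$: in (3) by definition, and in (4) because $\cM w$ contains a copy of $\cB(\ell^2)$. Extended by zero, it is a spatial endomorphism by (F2). So it equals $\alpha_T$ for some non-zero $T\in w\Sigma(\cM)z$. Hence $\Sigma(\cM)$ is irreducible.

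By Lemma~\ref{normal}, $\cQ_{\Sigma(\cN)}=\cN$ whenever $\cN$ is abelian or properly infinite. This gives $\cP_{\Sigma(\cM)}=\cM'$ in (2)--(4), and $\cQ_{\Sigma(\cM)}=\cM$ in (2) and~(4). In (3), compressibility and (F2) show that every non-zero projection of $\cM$ dominates a non-zero final projection of $\Sigma(\cM)$. So every projection of $\cM$ is a sum of final projections, and again $\cQ_{\Sigma(\cM)}=\cM$. Maximality follows from Proposition~\ref{embed}. Finally, $\Sigma(\cM)$ determines $\cM$, and isomorphisms between the algebras in question are unitarily implemented by~(F2).
\end{proof}

We single out two situations in which the structure is given by point maps.

\begin{corollary}\label{point}
Let $\cS$ be an irreducible semigroup of partial isometries.
\begin{enumerate}
\item If $\cQ_\cS$ has a non-zero finite summand of type {\rm I}, then $\hilb=L^2(\Omega,\cK)$ with $\Omega$ atomic or diffuse, $\cQ_\cS=L^\infty(\Omega)$, and every member of $\cS$ has the form~\eqref{form}.
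\item Suppose that $\cQ_\cS$ contains a non-zero compact operator, as it does when the range of some member of $\cS$ has finite non-zero dimension or codimension. Then $\hilb$ is a direct sum of copies of one space in such a way that, in the block matrix of any member of $\cS$, each column has at most one non-zero entry, and that entry is an isometry.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Propositions~\ref{trichotomy}, \ref{embed} and~\ref{abelian}. For (2), embed $\cS$ in a semigroup $\Sigma(\cN)$ from Theorem~\ref{irreducible}. Then $\cN$ contains a non-zero projection of finite rank, so $\cN'$ has a non-zero finite-dimensional summand. By inspection of the list, $\Sigma(\cN)=\Sigma(L^\infty(\Omega))^*$ on some $L^2(\Omega,\cK)$ with $\Omega$ atomic. For atomic $\Omega$, the row of \eqref{form} indexed by $t\in Y$ has a co-isometry in column $\psi(t)$ and zeros elsewhere, and all other rows vanish.
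\end{proof}

\begin{remark}
If $\cS=\cS^*$, then $\cQ_\cS=\cP_\cS$ is abelian, so part (1) applies. In this case $\alpha_T$ is an isomorphism of $\cQ_\cS T^*T$ onto $\cQ_\cS TT^*$, so $\psi$ is injective off a null set and the non-zero $T_s$ are unitary. This is the representation in \cite[Theorem~3.1]{PR13}. When $\cQ_\cS$ is assumed abelian, the uniformity of its multiplicity is due to~\cite{BMPR16}.
\end{remark}

The next theorem shows that no member of the family (4) can be omitted, even if one considers only semigroups with two generators.

\begin{theorem}\label{two}
Let $\cM$ and $\cM'$ be properly infinite. There are a unitary $U$ of finite order and a partial isometry $T$ which generate an irreducible semigroup $\cS\subseteq\Sigma(\cM)$ with $\cQ_\cS=\cM$ and $\cP_\cS=\cM'$. In particular, $\Sigma(\cM)$ is the only maximal semigroup containing~$\cS$.
\end{theorem}
\begin{proof}
Write $\cM=M_9(\cR)$ with $\cR$ properly infinite and with matrix units $e_{ij}$, $0\le i,j\le8$. By Wogen's theorem~\cite{Wogen}, a properly infinite algebra on a separable space is singly generated. Hence $\cR$ is generated by two unitaries $v_1,v_2$ with spectra in a half-circle. Each $v_i^*$ is then a norm limit of polynomials in~$v_i$.

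Let $\delta_0,\dots,\delta_8$ be the standard basis of $\bbC^9$, let $\omega=e^{2\pi i/9}$, and put
$$
x_1=\delta_0,\quad x_2=\frac1{\sqrt8}\sum_{k=1}^8\delta_k,\quad
y_1=\frac13\sum_{k=0}^8\delta_k,\quad y_2=\frac13\sum_{k=0}^8\omega^k\delta_k.
$$
Choose a unit vector $x_3\perp x_1,x_2$ and orthonormal vectors $g_1,\dots,g_5$ orthogonal to $\delta_0,y_1,y_2$. We regard all of these as scalar columns over~$\cR$. Since $\cR$ is properly infinite, $\cM$ contains an isometry $r$ with $rr^*=g_5g_5^*$, and a partial isometry $s_0$ with $s_0^*s_0=I-\sum_{i=1}^3x_ix_i^*$ and $s_0s_0^*=g_4g_4^*$. Put
$$
s=y_1x_1^*+y_2x_2^*+\tfrac1{\sqrt3}(g_1+g_2v_1+g_3v_2)x_3^*+s_0,\qquad q=ss^*+rr^*.
$$
Then $s$ is an isometry, $r^*s=0$ and $e_{00}r=0$. We have
$$
s\delta_0=y_1,\qquad\delta_0^*s=\tfrac13(x_1+x_2)^*,\qquad q\delta_0=\tfrac13(y_1+y_2),
$$
and all entries of these three vectors are non-zero scalars. Also $g_{i+1}^*sx_3=v_i/\sqrt3$ and $g_{i+1}^*qg_1=v_i/3$ for $i=1,2$. Thus the $e_{ij}$ together with any one of $s$, $s^*$, $q$ generate $\cM$ as a weakly closed algebra. Let $u=\sum_k\zeta^{2^k}e_{kk}$, where $\zeta$ is a root of unity of prime order greater than $2^{10}$. The numbers $\zeta^{2^i-2^j}$, $i\ne j$, are distinct and different from~$1$.

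Construct $f_{ij},r',s',q',u'$ in $\cM'$ in the same way, using a different prime, and put $U=uu'$. All powers of $u$ and $u'$ are positive powers of~$U$.

By (F2), there are unitaries $V,V':\hilb\otimes\hilb\to\hilb$ with $V(x\otimes I)=xV$ for $x\in\cM$ and $V'(I\otimes y)=yV'$ for $y\in\cM'$. (This uses the coarse correspondence of Connes~\cite{Connes}.) Put $C=V'V^*$. Then $C\cM C^*$ commutes with $\cM'$, and $wCz=V'(z\otimes w)V^*\ne0$ for all non-zero central projections $z,w$. Define
$$
T=ss'^*+rCr'^*.
$$
Then $T^*T=q'$, and $TxT^*=sxs^*+rCxC^*r^*\in\cM$ for $x\in\cM$. So $T\in\Sigma(\cM)$ and $TT^*=q$. Let $\cS$ be generated by $U$ and~$T$.

The algebra $\cQ_\cS$ contains every $u^kqu^{-k}$. Hence it contains the spectral components $e_{ii}qe_{jj}$, $i\ne j$, of $q$ under conjugation by~$u$. Taking $j=0$, we see that it contains all the matrix units. Since it also contains $q$, it equals~$\cM$. Similarly, $\cP_\cS=\cM'$.

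The weakly closed algebra $\cB$ generated by $\cS$ contains the spectral projections $e_{ii}$ and $f_{jj}$ of $u$ and $u'$. Since $e_{00}T=e_{00}ss'^*$ and $Tf_{00}=ss'^*f_{00}$, the operators
$$
e_{ii}f_{jj}Te_{00}f_{00}\quad\text{and}\quad e_{00}f_{00}Te_{kk}f_{ll}
$$
are non-zero multiples of $e_{i0}f_{j0}$ and $e_{0k}f_{0l}$. So $\cB$ contains all $e_{ik}$ and $f_{jl}$. It therefore contains $(I-rr^*)T=ss'^*$, as well as
$$
\sum_jf_{j0}\,ss'^*f_{0j}=\tfrac13s\quad\text{and}\quad\sum_ie_{i0}\,ss'^*e_{0i}=\tfrac13s'^*.
$$
Thus $\cB$ contains $\cM$, $\cM'$ and $r^*Tr'=C$. The projection $z$ onto an invariant subspace of $\cS$ is then central and satisfies $(I-z)Cz=0$. Hence $z=0$ or $z=I$. The last assertion follows from Proposition~\ref{embed}.
\end{proof}

\section{The structure in general}

We now drop irreducibility. In view of Theorem~\ref{split}, two questions remain: which algebras $\cM$ occur there, and which self-adjoint summands can accompany them.

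\begin{definition}
A von Neumann algebra $\cM$ is \term{saturated} if the following hold.
\begin{enumerate}
\item[(S1)] For every homogeneous $w$ of type $(a',b')$ with $a'<\infty$, there is a homogeneous $z$ of type $(1,b)$ with $z\preceq w$.
\item[(S2)] For every non-zero central projection $w$ with $\cM w$ of type ${\rm II}_1$, there is a spatial endomorphism $\alpha$ of $\cM$ such that $\alpha(I)w$ is not central.
\end{enumerate}
We call $\cM$ \term{balanced} if both $\cM$ and $\cM'$ are saturated.
\end{definition}

\begin{lemma}\label{saturated}
$\cQ_{\Sigma(\cM)}=\cM$ if and only if $\cM$ is saturated.
\end{lemma}
\begin{proof}
By Lemma~\ref{normal}, equality holds if and only if, whenever $w\ne0$ is a central projection and $\cM w$ is finite without abelian summands, some $T\in\Sigma(\cM)$ has $wTT^*$ non-central. It is enough to test this when $\cM w$ has type ${\rm II}_1$, and when $w$ is homogeneous of type $(a',b')$ with $1<a'<\infty$. By Lemma~\ref{basic}(3), the first test is~(S2). By Lemma~\ref{links}, the second says that $z\preceq w$ for some $z$ of type $(a,b)$ with $a<a'$. By transitivity and induction on $a'$, this holds for all such $w$ if and only if (S1) holds.
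\end{proof}

\begin{theorem}\label{general}
Up to unitary equivalence, the maximal semigroups of partial isometries are exactly the direct sums
\begin{equation}\label{sum}
\cS=\Sigma(\cM)\oplus\cW(\Omega_1,\bbC^{n_1})\oplus\cW(\Omega_2,\bbC^{n_2}),
\end{equation}
in which any summand may be absent, $\cM$ is balanced, $\Omega_1$ is atomic, $\Omega_2$ is diffuse, $2\le n_1,n_2<\infty$, and:
\begin{enumerate}
\item if $\Omega_1$ is present, then neither of the algebras $\cM$, $\cM'$ has a direct summand isomorphic to $\bbC$;
\item if $\Omega_2$ is present, then every non-zero abelian direct summand of $\cM$ or of $\cM'$ contains a non-zero operator of finite rank.
\end{enumerate}
The decomposition and the algebra $\cM$ are determined by~$\cS$.
\end{theorem}
\begin{proof}
Let $\cS$ be maximal, and write $\cS=\Sigma(\cM)\oplus\Sigma(\cA)$ as in Theorem~\ref{split}. By Lemma~\ref{saturated}, $\cM$ is balanced. The identity of $\cA$ is a sum of homogeneous projections of types $(1,b)$ with $2\le b<\infty$. Any two of them that are both atomic or both diffuse are comparable under $\preceq$. As $\Sigma(\cA)$ is self-adjoint, Lemma~\ref{links}(1) shows that the relation holds in both directions, so their multiplicities agree. An atomic one and a diffuse one are not comparable. By Lemma~\ref{links}(1) and Proposition~\ref{abelian}, $\cS$ has the form~\eqref{sum}.

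It remains to show that a semigroup $\cS$ of the form \eqref{sum}, with $\cM$ balanced, is maximal if and only if (1) and (2) hold. Let $z_0,z_1,z_2$ be the projections onto the three summands, and let $\cA_i=L^\infty(\Omega_i)$. By Lemma~\ref{saturated},
$$
\cQ_\cS=\cM\oplus\cA_1\oplus\cA_2,\qquad\cP_\cS'=\cM\oplus\cA_1'\oplus\cA_2'.
$$
This proves uniqueness: $z_0$ is the largest central projection on which these algebras agree, and $z_1,z_2$ are the atomic and diffuse parts of $I-z_0$. By Proposition~\ref{embed} and Lemma~\ref{Wmax}, the algebras $\cN$ with $\cS\subseteq\Sigma(\cN)$ are exactly
$$
\cN=\cM\oplus\cN_1\oplus\cN_2,\qquad\cN_i\in\{\cA_i,\cA_i'\}.
$$
For each of them, $\cS$ is the set of block diagonal members of $\Sigma(\cN)$. Thus $\cS$ is maximal if and only if $z_i\Sigma(\cN)z_j=\{0\}$ for all these $\cN$ and all $i\ne j$.

For $i=1,2$, the projection $z_i$ is homogeneous in $\cN$, of type $(1,n_i)$ or $(n_i,1)$. The projections $z_1$ and $z_2$ are not comparable, so the corners with $\{i,j\}=\{1,2\}$ vanish.

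Suppose that $z_i\Sigma(\cN)z_0\ne\{0\}$ with $i\in\{1,2\}$. Lemma~\ref{links} gives a homogeneous $z\le z_0$ with $z\preceq z_i$. By (S1) and transitivity, we may take $z$ of type $(1,b)$. If $i=1$, then $z$ is atomic. If $i=2$, then $z$ is diffuse or $b=\infty$. Conversely, any $z\le z_0$ of type $(1,b)$ with the respective property satisfies $z\preceq z_i$ when $\cN_i=\cA_i'$, and then $z_i\Sigma(\cN)z_0\ne\{0\}$. The existence of such a $z$ says precisely that $\cM$ violates condition~$(i)$ of the theorem.

Finally, $z_0\Sigma(\cN)z_i=(z_i\Sigma(\cN')z_0)^*$. The same argument shows that these corners vanish for all $\cN$ if and only if $\cM'$ satisfies condition~$(i)$.
\end{proof}

\begin{remark}
If neither $\cM$ nor $\cM'$ has a summand of type ${\rm II}_1$, all conditions in Theorem~\ref{general} can be read off from the homogeneous summands. Condition (S2) cannot be expressed by types alone: for a ${\rm II}_1$ factor with infinite commutant it is equivalent to compressibility. Note also that every von Neumann algebra $\cM$ occurs as a summand, because $\cM\oplus\bbC I_{\ell^2}\oplus\cB(\ell^2)$ is balanced. Indeed, this algebra and its commutant each have an atom of type $(1,\infty)$, which gives (S1). If $\chi$ is the corresponding character, then $x\mapsto\chi(x)q$ is spatial for every projection $q$, which gives~(S2).
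\end{remark}

For matrices, the theorem gives a finite list in each dimension.

\begin{corollary}
Up to unitary equivalence, the maximal semigroups of partial isometries in $M_d(\bbC)$ are the following, without repetition.
\begin{enumerate}
\item For each factorization $d=kn$ with $n\ge2$, the semigroup of $k\times k$ block matrices with at most one non-zero block in each row and column, that block being an $n\times n$ unitary.
\item For each unordered list of pairs $(a_i,b_i)$ of positive integers with $\sum a_ib_i=d$ which contains both $(1,\max b_i)$ and $(\max a_i,1)$, the semigroup $\Sigma(\cM)$ with $\cM=\bigoplus_iM_{a_i}(\bbC)\otimes I_{b_i}$.
\end{enumerate}
The semigroup in {\rm(2)} consists of the block matrices with entries
$$
T_{ij}=(u_{ij}\otimes I_{b_i})(I_{a_j}\otimes v_{ij})^*,
$$
where $u_{ij}:\bbC^{a_j}\otimes\bbC^{m_{ij}}\to\bbC^{a_i}$ and $v_{ij}:\bbC^{m_{ij}}\otimes\bbC^{b_i}\to\bbC^{b_j}$ are isometries for some integers $m_{ij}\ge0$, the $u_{ij}$ with the same $i$ have orthogonal ranges, and so do the $v_{ij}$ with the same~$j$.
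\end{corollary}
\begin{proof}
For $\cM$ as in (2), condition (S1) says that $(1,\max b_i)$ occurs in the list, and for $\cM'$ it says that $(\max a_i,1)$ occurs. In particular, a non-zero balanced algebra of matrices has a summand isomorphic to~$\bbC$. Hence just one of the first two summands in \eqref{sum} is present, and the classification follows.

The initial space $\cL$ of $T\in\Sigma(\cM)$ carries the commuting unital representations $x\mapsto x|_\cL$ of $\cM$ and $y\mapsto\beta_T(y)|_\cL$ of $\cM'$. It can therefore be identified with $\bigoplus_{i,j}\bbC^{a_j}\otimes\bbC^{m_{ij}}\otimes\bbC^{b_i}$. We have $T=uv^*$, where the inclusion $v:\cL\to\bbC^d$ intertwines the actions of $\cM$ and the isometry $u=Tv$ intertwines those of $\cM'$. The components of such isometries are $I_{a_j}\otimes v_{ij}$ and $u_{ij}\otimes I_{b_i}$, with $u_{ij},v_{ij}$ as described. Conversely, for any such $u$ and $v$, the partial isometry $T=uv^*$ has $T^*T=vv^*\in\cM'$, and $T\cM T^*$ commutes with $\cM'$. So $T\in\Sigma(\cM)$.
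\end{proof}

For example, in dimensions $2$, $3$ and $4$ there are exactly $2$, $4$ and $8$ unitary equivalence classes of maximal semigroups.

\end{document}
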